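\documentclass[oneside,11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[shortlabels]{enumitem}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\def\ZZ{\mathbb Z}
\def\NN{\mathbb N_0}
\def\FF{\mathcal F}
\def\HH{\mathcal H}
\def\KK{\mathcal K}
\def\VV{\mathsf V}
\def\pa{\mathsf a}
\def\pb{\mathsf b}
\def\pc{\mathsf c}
\def\pd{\mathsf d}
\def\dist{\operatorname{dist}}
\def\dn{{\downarrow}}

\begin{document}
\title[Lattice models with no globally Markov Gibbs measure]{Translation-invariant lattice models with no globally Markov Gibbs measure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every $d\geq 2$, a translation-invariant nearest-neighbour model on $\ZZ^d$, with finitely many spin values and hard constraints, is constructed, none of whose Gibbs measures has the global Markov property. The failure persists when the boundary is given any finite thickness. The model has exactly one translation-invariant Gibbs measure, and for this measure the failure persists even when the thickness grows almost linearly.
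\end{abstract}
\maketitle

\section{Introduction}

\subsection{Motivation and summary of results}
Let $\mu$ be a Gibbs measure of a nearest-neighbour spin model on $\ZZ^d$. For a finite set $\Lambda$, the spins inside and outside $\Lambda$ are independent given the spins on $\partial\Lambda$, the set of sites outside $\Lambda$ that have a neighbour in $\Lambda$. One calls $\mu$ \emph{globally Markov} if this is true of infinite $\Lambda$ as well. This is the property that allows an infinite system to be cut along an infinite surface and the two sides to be treated separately.

Particular Gibbs measures, even extremal ones, are known not to be globally Markov. There remains the problem of existence:
\begin{quote}
Does every translation-invariant nearest-neighbour model with finitely many spin values have \emph{some} globally Markov Gibbs measure? If there is only one translation-invariant Gibbs measure, must it be globally Markov?
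\end{quote}
We show that, with hard constraints allowed, both answers are negative in every dimension $d\geq2$ (Theorem~\ref{thm:main}). One infinite set and its translates serve for all the Gibbs measures of our model, and thickening its boundary does not restore the independence. The hard constraints are essential to the proof: we do not settle the same questions for interactions that are everywhere finite.

The mechanism is as follows. To each block $v$ of a dyadic partition of the plane we attach two bits $X_v$ and $Y_v$. They are stored in such a way that, when the apex of a certain wedge lies anywhere in $v$, the first is inside the wedge and the second is outside. No constraint demands that $X_v=Y_v$. The constraints only say that the bits of a block are the sums modulo $2$ of the bits of its two halves $v$ and $v'$, and that
\begin{equation}\label{eq:exclusion}
(X_v+Y_v)(X_{v'}+Y_{v'})=0.
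\end{equation}
So a block, however large, contains at most one smallest block with a discrepancy. Since this discrepancy is free to move, under a Gibbs measure there is none. On the other hand, \eqref{eq:exclusion} can be enforced across the boundary of the wedge without revealing the common value of $X_v$ and $Y_v$. The two sides then share a bit that the boundary does not see.

Section~\ref{sec:trees} treats these equations abstractly, Section~\ref{sec:plane} lays them out in the plane, and Section~\ref{sec:model} turns the layout into a translation-invariant model.

\subsection{Overview of earlier work}
The global Markov property was proved under Dobrushin's uniqueness condition, and for the maximal and minimal states of attractive models, in work of Albeverio, H{\o}egh-Krohn and Olsen \cite{AHO}, F\"ollmer \cite{Fo} and Goldstein \cite{Go}; see \cite{AZ} for a survey. For general translation-invariant models, entropy arguments yield Markov properties with respect to flat or lexicographic half-spaces \cite{Sch,GKS}. These results all point towards a positive answer to the existence problem.

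The obstacle to a general proof is an exchange of an intersection of $\sigma$-fields with a join, studied by von Weizs\"acker \cite{vW}. Extremal Gibbs measures that are not globally Markov were found by Kessler \cite{Ke} and Israel \cite{Is}, and one of Israel's examples is translation invariant. The idea of information shared by the two sides but hidden from the boundary comes from these works. To our knowledge, no translation-invariant model was known in which \emph{every} Gibbs measure fails the property. A coordinate half-space cannot witness such a failure (Remark~\ref{rem:main}).

Three further ingredients are borrowed. The parity argument behind \eqref{eq:exclusion} is that of the Clauser--Horne--Shimony--Holt inequality \cite{CHSH}. Running the wires of different scales on lines of different $2$-adic valuation goes back to Robinson \cite{Ro}. The layout is enforced by means of Mozes's theorem on substitutions \cite{Mo}.

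\subsection{Setting}
A \emph{model} consists of a finite set $S$ and relations $R_1,\ldots,R_d\subset S\times S$ for which
$$\Omega:=\{\sigma\in S^{\ZZ^d}:(\sigma_z,\sigma_{z+e_i})\in R_i\text{ for all }z\text{ and }i\}$$
is non-empty. Thus $\Omega$ is a nearest-neighbour subshift of finite type. A probability $\mu$ on $\Omega$ is a \emph{Gibbs measure} if, for every finite set, the spins in it are, given all other spins, uniformly distributed over the values allowed by the constraints. Gibbs measures exist by compactness, and translation-invariant ones by averaging.

Let $\FF_\Lambda$ be the $\sigma$-field generated by the spins in $\Lambda$. A set $B\subset\Lambda^c$ \emph{splits} $\Lambda$ under $\mu$ if $\FF_\Lambda$ and $\FF_{\Lambda^c}$ are independent given $\FF_B$. If $B$ splits $\Lambda$, then so does every larger subset of $\Lambda^c$. The measure $\mu$ is globally Markov if $\partial\Lambda$ splits $\Lambda$ for every $\Lambda$.

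\subsection{General notation}
Bits are added modulo $2$. The norm $|\cdot|$ and the distance $\dist$ refer to the maximum norm. For a point $z$ and a set $K$ we put $z-K:=\{z-p:p\in K\}$. The ring of $2$-adic integers is $\ZZ_2$.

\section{Equations on trees}\label{sec:trees}

By a \emph{tree} we mean a countable set of \emph{blocks} with the following properties. Every block has a parent and finitely many descendants. It is either a leaf or has two children, a first and a second. Any two blocks have a common ancestor. We write $v'$ for the sibling of $v$, and $\dn w$ for the set of proper descendants of $w$. The \emph{spine} of a leaf consists of the leaf and all its ancestors.

Each block $v$ carries four bits $X_v,Y_v,P_v,Q_v$, and we set $D_v:=X_v+Y_v$. For every block $w$ with first child $v$ we impose
\begin{equation}\label{eq:sum}
X_w=X_v+X_{v'},\qquad Y_w=Y_v+Y_{v'},
\end{equation}
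and
\begin{equation}\label{eq:loop}
\begin{aligned}
P_v+P_{v'}&=X_vX_{v'},&\qquad P_v+Q_{v'}&=X_vY_{v'},\\
Q_v+P_{v'}&=Y_vX_{v'},&\qquad Q_v+Q_{v'}&=Y_vY_{v'}.
\end{aligned}
\end{equation}
We call $P_v$ the \emph{free bit} of $w$.

\begin{lemma}\label{lem:solutions}
Fix a solution of \eqref{eq:sum}--\eqref{eq:loop} and a non-leaf block $w$. The solutions that agree with it off $\dn w$ correspond bijectively to the following independent choices:
\begin{enumerate}[(i)]
\item bits $X_u$, for the leaves $u\in\dn w$, with sum $X_w$;
\item the set of leaves $u\in\dn w$ with $D_u=1$, which is empty if $D_w=0$ and is an arbitrary singleton if $D_w=1$;
\item the free bits of $w$ and of the non-leaf blocks of $\dn w$.
\end{enumerate}
\end{lemma}
\begin{proof}
Given the bits $X$ and $Y$ and the free bit, the first three equations of \eqref{eq:loop} determine $P_{v'}$, $Q_{v'}$ and $Q_v$. The sum of all four reads $D_vD_{v'}=0$. By \eqref{eq:sum}, this says that the value of $D$ at the parent is the sum of $D_v$ and $D_{v'}$ \emph{as integers}. This holds at $w$ and at all non-leaf blocks below it exactly when (ii) holds. The only bits off $\dn w$ that share an equation with bits of $\dn w$ are $X_w$ and $Y_w$.
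\end{proof}

Let $\nu$ be the law of the solution in which $D\equiv0$, while the bits $X_u$ of the leaves and all the free bits are independent and fair. For a leaf $u$, define a map $\Phi_u$ on the solutions with $D\equiv 0$ by
$$(X_v,Y_v,P_v,Q_v)\mapsto(X_v+1,\,Y_v+1,\,P_v+X_{v'},\,Q_v+X_{v'})$$
for $v$ on the spine of $u$, all other bits being left as they are.

\begin{proposition}\label{prop:tree}\leavevmode
\begin{enumerate}[(a)]
\item Consider a random solution and a $\sigma$-field $\HH$. Suppose that for every non-leaf $w$, given $\HH$ and the bits off $\dn w$, the solution is uniform among those of Lemma~\ref{lem:solutions}. Then it has law $\nu$ and is independent of $\HH$.
\item For every leaf $u$, the map $\Phi_u$ preserves $\nu$.
\end{enumerate}
\end{proposition}

\begin{remark}
Changing only the bits $X_v$ and $P_v$ along the spine also gives a solution, now with $D=1$ along the spine. So the equations permit the pairs $(X_v,P_v)$ and $(Y_v,Q_v)$ to be changed separately. Part (a) says that probability does not.
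\end{remark}

\begin{proof}[Proof of Proposition~\ref{prop:tree}]
(a). If a leaf $u$ has an ancestor with $N$ leaves, then by Lemma~\ref{lem:solutions} the probability of $D_u=1$ is at most $1/N$. As $N$ can be taken arbitrarily large, $D\equiv0$ a.s.

Let $v$ be a non-leaf block with parent $w$, and condition on $\HH$ and on the bits off $\dn w$. The leaves of $\dn v$ form a proper subset of those of $\dn w$. Hence their bits $X_u$, together with the free bits of $v$ and of its non-leaf descendants, are independent and fair. So the bits of $\dn v$ are distributed as under $\nu$, independently of $\HH$. The sets $\dn v$, with $v$ running up a spine, increase to the whole tree.

(b). Since $X_{v'}=Y_{v'}$, the map $\Phi_u$ preserves \eqref{eq:sum} and \eqref{eq:loop}. In terms of the independent bits that define $\nu$, it adds $1$ to $X_u$, and adds to each free bit a function of the leaf bits. Such a map preserves their law.
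\end{proof}

\section{Wiring in the plane}\label{sec:plane}

Our wedge is the closed set
$$\VV:=\{0\}\cup\bigcup_{i\in\ZZ}[2^i,2^{i+2}]^2\subset\mathbb R^2.$$
It is symmetric in the two coordinates, satisfies $2\VV=\VV$, and is the closure of its interior. We shall give each bit a \emph{wire}, which is a polygonal path, and place each equation at a point common to the wires of its bits.

\subsection*{The template}
The square $[0,2]^2$ has as children the rows $[0,2]\times[0,1]$ and $[0,2]\times[1,2]$, in this order. Each row has as children its left and its right unit square. Put
$$\pa=(25,25),\qquad \pb=(9,25),\qquad \pc=(65,25),\qquad \pd=(-1,-1).$$
These points cut the boundary of the rectangle $[-1,65]\times[-1,25]$ into four arcs. For each of the two pairs $v,v'$ of sibling unit squares, with $v$ on the left, the wires are as follows.
$$\begin{array}{c|cccc}
\text{bits}&X_v,\,P_v&X_{v'},\,P_{v'}&Y_v,\,Q_v&Y_{v'},\,Q_{v'}\\ \hline
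\text{arc}&\pa\pb&\pa\pc&\pc\pd&\pb\pd
\end{array}$$
The equations \eqref{eq:loop} are placed, in reading order, at $\pa,\pb,\pc,\pd$, and the equations \eqref{eq:sum} at $\pa$ and $\pd$. For the pair of rows we take the mirror image of this arrangement in the diagonal. The reflection fixes $\pa$ and $\pd$.

Finally, let $v=e+[0,1]^2$ with $e\in\{0,1\}^2$. We prolong the wire of $X_v$ from $\pa$ to $e+\pa/2$, and the wire of $Y_v$ from $\pd$ to $e+\pd/2$, going first vertically and then horizontally. These prolongations are called \emph{leads}.

\subsection*{The circuit}
For integers $j\geq0$ and $k\geq j+2$, and for $m\in\ZZ^2$, the \emph{cell} $(j,k,m)$ is the image of the template under
$$z\mapsto 2^j(1,1)+2^k(z+2m).$$
We call $j$ its \emph{family} and $k$ its \emph{order}, and we go on speaking of its big square, rows and unit squares.

The unit square $e+[0,1]^2$ of the cell $(j,k+1,m)$ coincides with the big square of the cell $(j,k,e+2m)$, and we regard the two as one block $w$. The leads of $X_w$ and $Y_w$ end at the points $\pa$ and $\pd$ of the smaller cell, where \eqref{eq:sum} needs these bits. The unit squares of the cells $(j,j+2,m)$ are leaves. Blocks of different families are regarded as distinct. In this way the blocks form a disjoint union of trees, and all the equations of Section~\ref{sec:trees} are wired.

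\begin{lemma}\label{lem:geometry}
Let $v$ be a block and suppose that $p+[-\rho,\rho]^2\subset v$ with $\rho>0$. Then the wires of $X_v$ and $P_v$ lie in $p+\VV$, and the wires of $Y_v$ and $Q_v$ are at distance at least $\rho$ from $p+\VV$.
\end{lemma}
\begin{proof}
It suffices to show that $z-v\subset\VV$ for $z$ on the first two wires, and that $z-v$ misses the interior of $\VV$ for $z$ on the other two. These statements are unchanged by translations and by dilation by $2$, so we check them in the template. We use that $\VV\subset[0,\infty)^2$ and
$$\VV\cap\{16<y<32\}=[8,64]\times(16,32),\qquad \VV\cap\{y<32\}\subset\{x\leq64\}.$$
Let $v=[0,1]\times J$ and $v'=[1,2]\times J$, where $J\subset[0,2]$. Then
\begin{align*}
z-v&\subset[8,25]\times[23,25]&&\text{for $z$ on }\pa\pb,\\
z-v'&\subset[23,64]\times[23,25]&&\text{for $z$ on }\pa\pc,\\
z-v&\subset[64,65]\times[-3,25]&&\text{for $z$ on the vertical part of }\pc\pd,\\
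z-v'&\subset[-3,8]\times[23,25]&&\text{for $z$ on the horizontal part of }\pb\pd.
\end{align*}
On the rest of $\pc\pd$ and $\pb\pd$, one coordinate of $z$ equals $-1$. This deals with the arcs of the unit squares. Taking $J=[0,2]$ and reflecting deals with those of the rows.

On the lead of $X_v$ we have $z-v\subset[23/2,25]^2\subset[8,32]^2$. On the lead of $Y_v$, every point of $z-v$ has a negative coordinate.
\end{proof}

\subsection*{The blueprint}
Cut the wires of the template, and hence those of all cells, into finitely many straight \emph{segments}. Give each segment its own copy of the bit, and place an equation at each junction to say that the copies agree. Segments of different wires count as different even if they occupy the same points. All segments of the circuit have their endpoints in $\ZZ^2$.

The \emph{colour} of a segment of the cell $(j,k,m)$ is the template segment from which it comes, together with $m$ modulo $64$. There are finitely many colours. For $z\in\ZZ^2$, let $\omega(z)$ record
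\begin{itemize}
\item $z$ modulo $2$;
\item the colours of the segments through $z$, and for each of them whether the segment continues to the next site on the right or above;
\item the equations placed at $z$, with each bit named by its colour.
\end{itemize}
The map $\omega$, which takes finitely many values, is the \emph{blueprint}.

Let $\kappa$ be a map from $\NN^2$ to a finite set. Its \emph{sections} are the four maps $z\mapsto\kappa(2z+e)$, $e\in\{0,1\}^2$. We call $\kappa$ \emph{automatic} if it belongs to a finite set of maps that is closed under taking sections. We call it \emph{nearly periodic} if for every $\epsilon>0$ there is an $n$ such that $\kappa$ is constant on each residue class modulo $2^n$, apart from a fraction at most $\epsilon$ of the classes.

By the B\"uchi--Bruy\`ere theorem \cite{BHMV}, a subset of $\NN^2$ that is first-order definable in $(\NN,+,V_2)$ is recognised by a finite automaton reading binary digits. Here $V_2(n)$ is the largest power of $2$ dividing $n\geq 1$. Reading the least significant digits first, one sees that a map $\kappa$ with definable fibres is automatic.

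\begin{lemma}\label{lem:blueprint}\leavevmode
\begin{enumerate}[(i)]
\item Distinct segments of the same colour are disjoint.
\item The coloured segments and the equations of order at most $n$ are invariant under $2^{n+8}\ZZ^2$. A segment of order greater than $n$ lies on a line whose constant coordinate is congruent modulo $2^n$ to $0$ or to a power of $2$.
\item The restriction of $\omega$ to $\NN^2$ is nearly periodic and automatic.
\end{enumerate}
\end{lemma}
\begin{proof}
A template segment has length at most $66$, and its constant coordinate $t$ belongs to
$$\{-1,\ 25,\ 65,\ -\tfrac12,\ \tfrac12,\ \tfrac{25}2,\ \tfrac{27}2\}.$$
In the cell $(j,k,m)$ this coordinate becomes
\begin{equation}\label{eq:line}
2^j+2^k(t+2m_i).
\end{equation}
The second term has $2$-adic valuation $k$ if $t$ is an integer and $k-1$ otherwise. In both cases the valuation exceeds $j$.

(i). Segments of the same colour are parallel. If they lie on the same line, then \eqref{eq:line} shows that they have the same $j$ and $k$. They then differ by a shift of at least $128\cdot2^k$, which exceeds their length.

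(ii). All colours that occur in the cell $(j,k,m)$ or in its equations, including those of the two incoming leads, are determined by $m$ modulo $128$. This gives the first claim, and \eqref{eq:line} gives the second.

(iii). By (ii), $\omega$ is constant on each class modulo $2^{n+8}$, apart from a fraction at most $2(n+1)2^{-n}$ of them.

Next consider the statement that $z$ lies on, or at a specified end of, a segment of a given colour, or that a given equation is placed at $z$. It is a finite disjunction of statements of the following form: there are powers of two $q=2^j$ and $s=2^{k-1}\geq2q$, and a vector $h\in\ZZ^2$ divisible by $512s$, such that $z,q,s,h$ satisfy a fixed system of linear inequalities with integer coefficients. Powers of two, and divisibility by them, are definable from $V_2$, and an integer is a difference of two natural numbers. So the fibres of $\omega$ are definable.
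\end{proof}

\section{The lattice model}\label{sec:model}

We first enforce the blueprint by local rules. A \emph{substitution} on a finite alphabet $\Sigma$ is a map $s:\Sigma\to\Sigma^{\{0,1\}^2}$. Its subshift $W\subset\Sigma^{\ZZ^2}$ consists of the configurations each of whose finite patterns occurs in some $s^n(x)$, $x\in\Sigma$. It has \emph{unique derivation} if each element of $W$ is, in exactly one way, the image under $s$ of an element of $W$, shifted by a vector in $\{0,1\}^2$.

We use Mozes's theorem \cite{Mo} in the form stated in \cite{HM}: \emph{if $s$ has unique derivation, then $W$ is the image of a two-dimensional subshift of finite type $\widetilde W$ under a letter-to-letter map, and this map is injective on a set that has full measure for every invariant measure on $\widetilde W$.} Passing to overlapping blocks, we may take $\widetilde W$ to be nearest-neighbour.

\begin{lemma}\label{lem:background}
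There are a two-dimensional nearest-neighbour subshift of finite type $\widetilde W$ with exactly one invariant probability, a map $\pi$ from its letters to the values of $\omega$, and a map $\alpha:\widetilde W\to\ZZ_2^2$, such that for all $\theta\in\widetilde W$ and $n\geq1$:
\begin{enumerate}[(i)]
\item $\alpha(\theta(\cdot+z))=\alpha(\theta)+z$, and $\alpha(\theta)$ modulo $2^n$ is determined by the restriction of $\theta$ to any given square of $2^n\times2^n$ sites;
\item for every finite $F\subset\ZZ^2$ there is $q\in\ZZ^2$ with $q\equiv\alpha(\theta)$ modulo $2^n$ and $\pi(\theta(z))=\omega(z+q)$ for all $z\in F$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\KK$ be the finite set consisting of $\omega|_{\NN^2}$ and its iterated sections. For $\kappa\in\KK$ define $\kappa^*(0):=\kappa(0)$ and
$$\kappa^*\big(2^i(2z+e)\big):=\kappa(z),\qquad i\geq0,\quad z\in\NN^2,\quad e\in\{0,1\}^2\setminus\{0\}.$$
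The sections of $\kappa^*$ are $\kappa^*$ and $\kappa$. So $\KK':=\KK\cup\{\kappa^*:\kappa\in\KK\}$ is closed under taking sections, and each of its members is a section of a member.

Put $\Theta(z):=(\kappa(z))_{\kappa\in\KK'}$, and let $\Sigma$ be the range of $\Theta$. By the first property of $\KK'$, the formula
$$s(\Theta(z)):=(\Theta(2z+e))_{e\in\{0,1\}^2}$$
defines a substitution. By the second, $s$ is injective. Its subshift $W$ consists of the configurations all of whose finite patterns occur in $\Theta$.

The letter $\Theta(z)$ records $z$ modulo $2$. So an element of $W$ can be cut into images of letters in only one way, and injectivity determines these letters. The resulting configuration is again in $W$, because each of its patterns is obtained by inverting $s$ on a pattern of $\Theta$. Hence $s$ has unique derivation.

The same reasoning shows that two equal square patterns of $\Theta$ of side $2^n-1$ occur at positions congruent modulo $2^n$. Indeed, a square of side $2\ell+1$ contains the image under $s$ of a square of side $\ell$, and one argues by induction on $n$. To an element of $W$ we may therefore assign the $2$-adic limit, as $R\to\infty$, of the centres of the occurrences in $\Theta$ of its restriction to $[-R,R]^2$.

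Near periodicity passes to sections, from $\kappa$ to $\kappa^*$, and to finite tuples. Thus $\Theta$ agrees with a periodic map off a periodic set of arbitrarily small density. The frequency of any pattern in a square of $\NN^2$ consequently converges as the side grows, uniformly in the position of the square. So $W$ has exactly one invariant probability.

Now take $\widetilde W$ from Mozes's theorem. It too has exactly one invariant probability. Let $\pi$ read off the coordinate $\omega$ of the image letter in $\Sigma$, and let $\alpha$ be the limit just described.
\end{proof}

Fix $d\geq2$. A spin of our model consists of a letter $t$ of $\widetilde W$ and one bit for each colour listed in $\pi(t)$, subject to the equations listed in $\pi(t)$. The constraints are as follows.
\begin{itemize}
\item In the directions $e_1$ and $e_2$, the letters obey the rules of $\widetilde W$. Whenever $\pi(t)$ says that a segment continues to the next site, the two bits of its colour agree.
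\item In the remaining directions, the letters agree and the bits are unconstrained.
\end{itemize}
The letters of a configuration form an element $\theta$ of $\widetilde W$, which we call its \emph{background}, and we write $\alpha=\alpha(\theta)$. Setting all bits to zero shows that $\Omega\neq\emptyset$. We identify $\ZZ^2$ with $\ZZ^2\times\{0\}\subset\ZZ^d$, and put
$$\Lambda:=(\VV\cap\ZZ^2)\times\ZZ^{d-2}.$$

\begin{theorem}\label{thm:main}
The model just defined has the following properties.
\begin{enumerate}[(a)]
\item For every Gibbs measure $\mu$ and every $r\geq1$ there is $p\in\ZZ^2$ such that
$$\{z\notin p+\Lambda:\dist(z,p+\Lambda)\leq r\}$$
does not split $p+\Lambda$ under $\mu$. In particular, no Gibbs measure is globally Markov.
\item There is exactly one translation-invariant Gibbs measure $\mu_*$.
\item Let $\psi:[0,\infty)\to[0,\infty)$ be nondecreasing, with $\sum_{k\geq0}2^{-k}\psi(2^k)<\infty$. Then
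$$\{z\notin\Lambda:\dist(z,\Lambda)\leq\psi(|z|)\}$$
does not split $\Lambda$ under $\mu_*$.
\end{enumerate}
\end{theorem}

We comment on the statement, and identify the conditional law of the bits, before turning to the proof.

\begin{remark}\label{rem:main}\leavevmode
\begin{enumerate}[(1)]
\item The condition $d\geq2$ cannot be dropped. For $d=1$ the Parry measure of an irreducible component of $\Omega$ is both a Gibbs measure and a Markov chain.
\item A coordinate half-space could not take the place of $\Lambda$, by a known entropy argument (cf.\ \cite{Sch,GKS}). Replace a measure of maximal entropy by the stationary Markov chain of hyperplane layers that has the same two-layer law. This measure lives on $\Omega$ and has no smaller entropy, so it is a Gibbs measure \cite{BS}. In particular $\mu_*$ is Markov across every coordinate hyperplane.
\item In (c) one may take $\psi(t)=C(1+t)^\beta$ for any $C>0$ and $0\leq\beta<1$.
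\item The uniqueness in (b) is among translation-invariant measures only. Conditioning $\mu_*$ on $\alpha$ modulo $2^n$ gives other Gibbs measures.
\end{enumerate}
\end{remark}

Fix a background $\theta$. By Lemma~\ref{lem:blueprint}(ii) it makes sense to translate the circuit by $-\alpha(\theta)$: the cells of order at most $n$ are translated by $-q$, for any $q\in\ZZ^2$ with $q\equiv\alpha(\theta)$ modulo $2^{n+8}$. Place a copy of the translated circuit in each plane parallel to $\ZZ^2$, and call its blocks, segments and equations \emph{proper}. The proper blocks form countably many trees, and Lemma~\ref{lem:geometry} holds for them.

\begin{lemma}\label{lem:conditional}
Let $\mu$ be a Gibbs measure. Given the background, the bits of each proper tree have law $\nu$ and are independent of all the other bits. If neither coordinate of $\alpha$ lies in $\ZZ$, then every bit belongs to a proper tree.
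\end{lemma}
\begin{proof}
By Lemma~\ref{lem:background}(ii), on any finite set $\pi\circ\theta$ is the blueprint of an integer translate of the circuit whose cells of order at most $n$ are the proper ones, and $n$ may be taken as large as we like. So $\pi\circ\theta$ lists all proper segments and equations. By Lemma~\ref{lem:blueprint}(i), a colour at a site identifies a single segment. In the circuit, a segment of order $k$ occurs only in equations of order $k$ or $k-1$. Hence every listed equation that involves a proper segment is itself proper.

It follows that, for a given background, the bit is constant along each proper wire, and the only constraints on the bits of a proper tree are \eqref{eq:sum} and \eqref{eq:loop}.

For every finite set of sites, given the background and the bits at all other sites, the bits in that set are uniform among the allowed values. There are countably many finite sets, so for almost every background this holds for all of them at once. Take a finite set containing the wires of $\dn w$, and condition further on those of its bits that do not belong to $\dn w$. This gives the hypothesis of Proposition~\ref{prop:tree}(a), with $\HH$ generated by the bits outside the tree of $w$. The first claim follows.

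Suppose now that a colour listed at $z\in\ZZ^2$ belongs to no proper segment. Let $i$ be the coordinate that is constant along segments of this colour. By Lemmas~\ref{lem:background}(ii) and~\ref{lem:blueprint}(ii), for every $n$ the number $z_i+\alpha_i$ is congruent modulo $2^n$ to an element of $\{0,1,2,4,\ldots\}$. This set is closed in $\ZZ_2$, so $\alpha_i\in\ZZ$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We begin with (b). Under a translation-invariant Gibbs measure, the law of the background is the unique invariant probability of $\widetilde W$. By Lemma~\ref{lem:background}(i), $\alpha$ is uniform on $\ZZ_2^2$, so a.s. neither of its coordinates lies in $\ZZ$. Lemma~\ref{lem:conditional} then determines the conditional law of all the bits.

For (a) and (c) we prove the following claim. \emph{Let $\mu$ be a Gibbs measure, $p\in\ZZ^2$, $j\geq0$ and $B\subset(p+\Lambda)^c$. Let $E$ be an event determined by $\alpha$, with $\mu(E)>0$. Suppose that, on $E$, the point $p$ is interior to a proper leaf $u$ of family $j$ in the plane $\ZZ^2$, and the wires of $Y_v$ and $Q_v$ avoid $B$ for all $v$ on the spine of $u$. Then $B$ does not split $p+\Lambda$.}

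Set
$$f:=\mathbf 1_E\,(-1)^{X_u},\qquad g:=\mathbf 1_E\,(-1)^{Y_u}.$$
Both $p+\Lambda$ and its complement contain arbitrarily large squares of $\ZZ^2$. By Lemma~\ref{lem:background}(i), $\alpha$ can therefore be read from either set. By Lemma~\ref{lem:geometry}, the wire of $X_u$ lies in $p+\Lambda$ and that of $Y_u$ lies outside it. So $f$ is $\FF_{p+\Lambda}$-measurable and $g$ is $\FF_{(p+\Lambda)^c}$-measurable. By Lemma~\ref{lem:conditional}, $X_u=Y_u$ a.s. on $E$, whence
\begin{equation}\label{eq:correlated}
\mu(fg)=\mu(E)>0.
\end{equation}

Let $\Phi$ act as $\Phi_u$ on the tree of $u$ when $E$ occurs, and as the identity otherwise. It preserves $\mu$, by Lemma~\ref{lem:conditional} and Proposition~\ref{prop:tree}(b). It changes spins only on the wires of $X_v,P_v,Y_v,Q_v$, for $v$ on the spine. The first two lie in $p+\Lambda$, and the last two avoid $B$ by assumption. Thus $\Phi$ fixes all spins in $B$, while $f\circ\Phi=-f$. It follows that $\mu(f\,|\,\FF_B)=0$. If $B$ split $p+\Lambda$, we would get
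$$\mu(fg)=\mu\big(\mu(f\,|\,\FF_B)\,\mu(g\,|\,\FF_B)\big)=0,$$
contrary to \eqref{eq:correlated}. This proves the claim.

(a). Choose $j$ with $2^{j+1}>r$. The proper leaves of family $j$ have side $2^{j+2}$, and their positions depend only on $\alpha$ modulo $2^{j+2}$. Let $E$ be an event of positive probability that fixes this residue, and let $p$ be the centre of one of the corresponding leaves. Lemma~\ref{lem:geometry} applies with $\rho=2^{j+1}$ to every block of its spine. So the claim applies to the set in (a), which contains $\partial(p+\Lambda)$.

(c). Take $p=0$. For $k\geq j+2$, the rows and unit squares of the proper cells of family $j$ and order $k$ have their sides on the grid of lines
$$\{z:z_i\equiv2^j-\alpha_i\ \text{modulo }2^k\},\qquad i=1,2.$$
Let $\delta_k$ be the distance from the origin to this grid. Since $\alpha$ is uniform, $\mu_*(\delta_k\leq t)\leq2(2t+1)2^{-k}$. By the assumption on $\psi$, for large $j$ the event
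$$E:=\{\delta_k>\psi(2^{k+7})\text{ for all }k\geq j+2\}$$
has positive probability.

On $E$ the origin is interior to a leaf of family $j$. Each block $v$ of its spine is a row or a unit square of a cell of some order $k\geq j+2$, and contains $[-\delta_k,\delta_k]^2$. A site $z$ on the wire of $Y_v$ or $Q_v$ satisfies $|z|\leq2^{k+7}$. By Lemma~\ref{lem:geometry},
$$\dist(z,\Lambda)\geq\delta_k>\psi(|z|).$$
So the claim applies to the set in (c).
\end{proof}

\begin{thebibliography}{99}
\bibitem{AHO} S. Albeverio, R. H{\o}egh-Krohn and G. Olsen, \emph{The global Markov property for lattice systems}, J. Multivariate Anal. \textbf{11} (1981), 599--607.
\bibitem{AZ} S. Albeverio and B. Zegarli\'nski, \emph{Global Markov property in quantum field theory and statistical mechanics: a review on results and problems}, in: Ideas and Methods in Quantum and Statistical Physics, Cambridge Univ. Press, 1992.
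\bibitem{BHMV} V. Bruy\`ere, G. Hansel, C. Michaux and R. Villemaire, \emph{Logic and $p$-recognizable sets of integers}, Bull. Belg. Math. Soc. \textbf{1} (1994), 191--238.
\bibitem{BS} R. Burton and J. E. Steif, \emph{Non-uniqueness of measures of maximal entropy for subshifts of finite type}, Ergodic Theory Dynam. Systems \textbf{14} (1994), 213--235.
\bibitem{CHSH} J. F. Clauser, M. A. Horne, A. Shimony and R. A. Holt, \emph{Proposed experiment to test local hidden-variable theories}, Phys. Rev. Lett. \textbf{23} (1969), 880--884.
\bibitem{Fo} H. F\"ollmer, \emph{On the global Markov property}, in: Quantum Fields -- Algebras, Processes, Springer, 1980, 293--302.
\bibitem{Go} S. Goldstein, \emph{Remarks on the global Markov property}, Comm. Math. Phys. \textbf{74} (1980), 223--234.
\bibitem{GKS} S. Goldstein, R. Kuik and A. G. Schlijper, \emph{Entropy and global Markov properties}, Comm. Math. Phys. \textbf{126} (1990), 469--482.
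\bibitem{HM} M. Hochman and T. Meyerovitch, \emph{A characterization of the entropies of multidimensional shifts of finite type}, Ann. of Math. \textbf{171} (2010), 2011--2038.
\bibitem{Is} R. B. Israel, \emph{Some examples concerning the global Markov property}, Comm. Math. Phys. \textbf{105} (1986), 669--673.
\bibitem{Ke} C. Kessler, \emph{Examples of extremal lattice fields without the global Markov property}, Publ. Res. Inst. Math. Sci. \textbf{21} (1985), 877--888.
\bibitem{Mo} S. Mozes, \emph{Tilings, substitution systems and dynamical systems generated by them}, J. Analyse Math. \textbf{53} (1989), 139--186.
\bibitem{Ro} R. M. Robinson, \emph{Undecidability and nonperiodicity for tilings of the plane}, Invent. Math. \textbf{12} (1971), 177--209.
\bibitem{Sch} A. G. Schlijper, \emph{Convergence of the cluster-variation method in the thermodynamic limit}, Phys. Rev. B \textbf{27} (1983), 6841--6848.
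\bibitem{vW} H. von Weizs\"acker, \emph{Exchanging the order of taking suprema and countable intersections of $\sigma$-algebras}, Ann. Inst. H. Poincar\'e B \textbf{19} (1983), 91--100.
\end{thebibliography}
\end{document}
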